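\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\an}[1]{\lVert #1\rVert_\alpha}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}

\title{A short proof of contractivity for preconditioned\\
Hamiltonian Monte Carlo in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bou-Rabee and Eberle that the
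two-scale coupling for exact preconditioned Hamiltonian Monte Carlo on a Hilbert space is
contractive. The main step is a lower bound on an exponential moment of the distance, in
which the event that the coupling fails can be discarded. The hypotheses, the coupling and
the semimetric are unchanged, and the rate is at least as large as theirs. We also correct
one constant in the original statement.
\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo (HMC) \cite{DKPR} explores a probability distribution by repeatedly
drawing a Gaussian velocity and following a second-order flow for a time $T$. If the target
has a density with respect to a Gaussian measure on a Hilbert space, then a preconditioned
version of the method (pHMC) makes sense in infinite dimensions \cite{BPSS}. Its analysis
leads to dimension-free convergence bounds for discretized problems.

Bou-Rabee and Eberle \cite{BE} obtained such bounds without assuming convexity. They couple
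the high modes synchronously and apply the velocity coupling of \cite{BEZ} to the low modes.
This division into two scales comes from the ergodic theory of stochastic partial
differential equations, see for example \cite{Ma,Zi}. Their main theorem says that one step
of the coupling contracts, at an explicit rate, a semimetric of the multiplicative type
introduced in \cite{HMS}. Glatt-Holtz and Mondaini \cite{GM} later proved geometric
ergodicity of pHMC through the weak Harris theorem. Their conclusion is a bound
$c_1e^{-c_2k}$ after $k$ steps in a different semimetric, rather than a one-step contraction.
The Metropolis-adjusted chain is treated in \cite{Pi} under a convexity-type condition.
General principles for combining a drift condition with local contraction can be found in
\cite{HMS,QH,DG}; they take the model-specific estimates as input.

The purpose of this paper is to simplify the proof of the theorem in \cite{BE}. Below a
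cut-off, the semimetric depends on the distance $r$ between the two copies through
$f(r)=T(1-e^{-r/T})$. The argument in \cite{BE} splits the expected increment of $f$
according to whether a proposed shift of the velocity is accepted, applies a different
inequality for $f$ to each part, and balances the gain against the loss. We instead bound
$\E[e^{-r'/T}]$ from below, where $r'$ is the new distance. Since the integrand is positive,
only the event of acceptance has to be considered. A shift of Cameron--Martin length $m$ is
accepted with probability at least $e^{-m/2}$, and then $r'\le(1-T^2/6)r-Tm/2$. The two
occurrences of $m$ cancel:
\[
 \E\big[e^{-r'/T}\big]\ \ge\ e^{-m/2}\cdot e^{-(1-T^2/6)r/T+m/2}\ =\ e^{-(1-T^2/6)r/T}.
\]
The rest of the proof needs one a priori bound, on positions only. It gives the contraction
of both scales in a single estimate, and it gives the Foster--Lyapunov condition by
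expanding a square. The velocity estimates, the variation of constants and the second-order
differential inequalities of \cite[Sections 4 and 5]{BE} are not needed.

The coupling, the semimetric, the parameters, and the plan of combining local contraction
with a quadratic Lyapunov function are all taken from \cite{BE,BEZ}. The absorption argument
in Lemma~\ref{lem:apriori} and the Gaussian overlap computation in Lemma~\ref{lem:prob} are
standard, and versions of them appear in those papers. Our contribution is the
exponential-moment argument and the shorter route through the deterministic estimates. No
result from the literature is used in the proofs.

One point about the statement needs care. The Lyapunov weight $\epsilon$ printed in
\cite[Theorem 2.10]{BE} is smaller than the weight used in its proof \cite[(6.5)]{BE}. With
the printed weight, the printed rate is false (Example~\ref{ex:linear}). We prove the theorem
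for every weight up to the one used in that proof. This recovers the printed rate for the
larger weight, and gives a rate of the correct order for the printed one. All references to
\cite{BE} are to the arXiv version.

Section~\ref{sec:main} contains the statements, and
Sections~\ref{sec:apriori}--\ref{sec:proofs} contain the proofs.

\section{Main results}\label{sec:main}

\subsection{General setting}

Let $\C$ be a positive compact symmetric operator on a separable real Hilbert space $\H$,
with orthonormal eigenbasis $(e_i)$ and eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. Fix
$s\in\mathbb R$. We work in the Hilbert space $\H^s$ of series $x=\sum x_ie_i$ with
$|x|^2:=\sum\lambda_i^{-s}x_i^2<\infty$. From now on, $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ always refer to $\H^s$.

Let $\tilde\C e_i=\tilde\lambda_ie_i$, where $\tilde\lambda_i\ge0$ and
$\sum\tilde\lambda_i\lambda_i^{-s}<\infty$, and let $\xi\sim\mathcal N(0,\tilde\C)$. Thus
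the coordinates $\xi_i\sim\mathcal N(0,\tilde\lambda_i)$ are independent, and
$\E|\xi|^2=\operatorname{trace}(\tilde\C\C^{-s})<\infty$. Fix $n\ge1$ with
$\tilde\lambda_1,\dots,\tilde\lambda_n>0$. We write $x^\ell=\sum_{i\le n}x_ie_i$ for the low
modes of $x$, and $x^h=x-x^\ell$ for the high modes.

\begin{assumption}\label{ass}
The map $b:\H^s\to\H^s$ satisfies $b(0)=0$, and there are constants $L\ge1$, $K>0$ and
$A\ge0$ such that for all $x,y\in\H^s$,
\begin{align}
 |b(x)-b(y)|&\le L|x-y|, \tag{B1}\label{B1}\\
 |b^h(x)-b^h(y)+x^h-y^h|&\le\tfrac13|x-y|, \tag{B2}\label{B2}\\
 \langle x,b(x)\rangle&\le-K|x|^2+A. \tag{B3}\label{B3}
\end{align}
\end{assumption}

Comparing \eqref{B1} and \eqref{B3} for large $x$ shows that $K\le L$. We abbreviate
\[
 B:=A+\operatorname{trace}(\tilde\C\C^{-s})=A+\E|\xi|^2 .
\]
Let $q_t(x,v)$ be the solution of $\ddot q_t=b(q_t)$ with $q_0=x$ and $\dot q_0=v$. For a
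fixed duration $T>0$, the Markov chain moves from $x$ to $q_T(x,\xi)$, and $\pi$ denotes its
transition kernel. Exact pHMC for a target proportional to $e^{-U}\mathcal N(0,\C)$ is the
case $\tilde\C=\C$ and $b(x)=-x-\C DU(x)$.

\begin{lemma}[Foster--Lyapunov function]\label{lem:lyap}
If Assumption~\ref{ass} holds and $L^2T^2\le K/48$, then
\[
 \E|q_T(x,\xi)|^2\ \le\ \big(1-\tfrac56KT^2\big)|x|^2+8BT^2\qquad\text{for all }x\in\H^s .
\]
\end{lemma}

The proof is in Section~\ref{sec:lyap}.

\subsection{Two-scale coupling}

On the low modes we also use the Cameron--Martin inner product
$\langle x,y\rangle_*=\sum_{i\le n}x_iy_i/\tilde\lambda_i$, with norm $|\cdot|_*$. If
$\smin$ and $\smax$ are the smallest and largest of the numbers
$\tilde\lambda_i^{-1/2}\lambda_i^{s/2}$, $i\le n$, then
\begin{equation}\label{eq:norms}
 \smin|x^\ell|\ \le\ |x^\ell|_*\ \le\ \smax|x^\ell| .
\end{equation}

The coupling of \cite{BE} depends on a parameter $\gamma>0$. Given $x,y\in\H^s$, put
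\[
 z=x-y,\qquad m=\gamma|z^\ell|_*,\qquad X'=q_T(x,\xi),\qquad Y'=q_T(y,\eta),
\]
with $\eta$ defined as follows. If $z^\ell=0$, then $\eta=\xi$. Otherwise let
$\hat z=z^\ell/|z^\ell|_*$ and $Z=\langle\hat z,\xi^\ell\rangle_*$. Let $\varphi$ be the
standard normal density, let $\mathcal U$ be uniform on $(0,1)$ and independent of $\xi$,
and set
\begin{equation}\label{eq:eta}
 \eta=\begin{cases}
  \xi+\gamma z^\ell&\text{if }\ \mathcal U\le\varphi(Z+m)/\varphi(Z),\\
  \xi-2Z\hat z&\text{otherwise.}
 \end{cases}
\end{equation}
The variable $Z$ is standard normal and independent of $\xi-Z\hat z$. The rule
\eqref{eq:eta} only replaces $Z$ by $Z+m$ or by $-Z$, and the resulting variable has density
\[
 \min\big(\varphi(t),\varphi(t-m)\big)+\big(\varphi(t)-\varphi(t-m)\big)^+=\varphi(t).
\]
Hence $\eta$ has the same law as $\xi$, and $(X',Y')$ is a coupling of $\pi(x,\cdot)$ and
$\pi(y,\cdot)$.

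\subsection{Contractivity}

As in \cite{BE}, we choose
\begin{equation}\label{eq:R}
 \alpha=4\smax L,\qquad R\ \ge\ 2\alpha\sqrt{40B/K},\qquad
 \gamma=\min\big(1/T,\,1/(4R)\big),
\end{equation}
and we define $\an{x}=|x^\ell|_*+\alpha|x^h|$, $f(r)=T\big(1-e^{-\min(r,R)/T}\big)$, and
\[
 \rho_\epsilon(x,y)=\sqrt{f(\an{x-y})\,\big(1+\epsilon|x|^2+\epsilon|y|^2\big)} .
\]

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} and \eqref{eq:R} hold, and that
\begin{equation}\label{eq:T}
 \frac{\smax}{\smin}LT^2\ \le\
 \min\Big(\frac{K}{48L},\ \frac1{256LR^2}\,\frac{\smin}{\smax}\Big).
\end{equation}
Let $0<\epsilon\le\epsilon_*:=(R/T)\,e^{-R/T}/(160B)$. Then for all $x,y\in\H^s$,
\begin{equation}\label{eq:main}
 \E\big[\rho_\epsilon(X',Y')\big]\ \le\ e^{-c}\rho_\epsilon(x,y),\qquad
 c=\min\big(KT^2/16,\ 5\epsilon BT^2\big).
\end{equation}
In particular, for $\epsilon=\epsilon_*$ the rate is
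$c_*=\min\big(KT^2/16,\ TR\,e^{-R/T}/32\big)$.
\end{theorem}

The proof is in Section~\ref{sec:proofs}.

\begin{remark}[Comparison with \cite{BE}]
The hypotheses are those of \cite[Theorem 2.10]{BE}. They force $T<R$, see
Section~\ref{sec:apriori}, so the quantity $\max(R,T)$ appearing there equals $R$. The rate
stated there is therefore
\[
 c_{\rm BE}=\min\big(KT^2/16,\ TR\,e^{-R/T}/128\big)\ \le\ c_* .
\]
Its proof uses the weight $\epsilon_*$, as fixed in \cite[(6.5)]{BE}, so
Theorem~\ref{thm:main} contains the result proved there. The statement, however, prints the
weight $\epsilon_0=e^{-R/T}/(160B)<\epsilon_*$. For this weight, Theorem~\ref{thm:main}
gives the rate $\min(KT^2/16,\,T^2e^{-R/T}/32)$. The next example shows that this cannot be
raised to $c_{\rm BE}$.
\end{remark}

\begin{example}\label{ex:linear}
Take $\H=\mathbb R^2$, $\C=\tilde\C=I$, $s=0$, $n=1$ and $b(x)=-x$. Then $L=K=1$, $A=0$,
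$B=2$ and $\alpha=4$. Let $R$ and $T$ satisfy \eqref{eq:R} and \eqref{eq:T}, so that
$RT\le1/16$. For $x=Re_2$ and $y=0$ we have $\eta=\xi$, $X'=x\cos T+\xi\sin T$ and
$Y'=\xi\sin T$. The distances $4R$ and $4R\cos T$ before and after the step both exceed $R$,
so $f$ does not change. Jensen's inequality for the convex function
$(x,y)\mapsto(1+\epsilon|x|^2+\epsilon|y|^2)^{1/2}$ gives
\[
 \frac{\E[\rho_\epsilon(X',Y')]}{\rho_\epsilon(x,y)}\ \ge\
 \Big(\frac{1+\epsilon R^2\cos^2T}{1+\epsilon R^2}\Big)^{1/2}\ \ge\
 (1+\epsilon R^2T^2)^{-1/2}\ \ge\ e^{-\epsilon R^2T^2/2}.
\]
So no rate above $\epsilon R^2T^2/2$ is possible. For $\epsilon=\epsilon_0$ this upper bound
is $R^2T^2e^{-R/T}/640\le c_{\rm BE}/80$. For the smallest admissible $R$ it equals
$1280\,\epsilon BT^2$, so in this example the rate in \eqref{eq:main} is optimal up to a
factor $256$ for every $\epsilon\le\epsilon_*$.
\end{example}

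\subsection{Quantitative bounds for several steps}

Let $\W_\epsilon(\nu,\nu')$ be the infimum of $\int\rho_\epsilon$ over all couplings of the
probability measures $\nu$ and $\nu'$ on $\H^s$. Over several steps, the printed weight and
the printed rate are compatible up to a prefactor.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm:main}, for all $k\in\mathbb N$ and all $\nu,\nu'$,
\[
 \W_\epsilon(\nu\pi^k,\nu'\pi^k)\le e^{-ck}\,\W_\epsilon(\nu,\nu'),\qquad
 \W_{\epsilon_0}(\nu\pi^k,\nu'\pi^k)\le\sqrt{R/T}\,e^{-c_*k}\,\W_{\epsilon_0}(\nu,\nu').
\]
\end{corollary}

\section{A priori bounds}\label{sec:apriori}

We first record what the hypotheses of Theorem~\ref{thm:main} say about the parameters.
Since $B\smax^2\ge\tilde\lambda_1\lambda_1^{-s}\smax^2\ge1$ and $L^2\ge K$, condition
\eqref{eq:R} gives $R\ge8\sqrt{40}>50$. The first bound in \eqref{eq:T} gives
$L^2T^2\le K/48$. The second is equivalent to $4\alpha RT\le\smin$, and so it implies
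$LT\le1/(16R)$. Hence $T<1<R$, $\gamma=1/(4R)$, and
\begin{equation}\label{eq:par}
 T\le LT\le\gamma\le1/200,\qquad \alpha T\le\gamma\smin .
\end{equation}

\subsection{A bound for the dynamics}

The dynamics enters only through Taylor's formula
\begin{equation}\label{eq:taylor}
 w_t=w_0+t\dot w_0+\int_0^t(t-\tau)\,\ddot w_\tau\,d\tau .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $LT^2\le1$, and let $w:[0,T]\to\H^s$ be a $C^2$ curve with $|\ddot w_t|\le L|w_t|$. Then
\[
 S:=\max_{t\le T}|w_t-w_0|\ \le\ 2T|\dot w_0|+LT^2|w_0| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $S\le T|\dot w_0|+\frac12LT^2(|w_0|+S)$, and $\frac12LT^2S\le S/2$.
\end{proof}

By \eqref{B1} and $b(0)=0$, the lemma applies to any trajectory and to the difference of any
two trajectories.

\subsection{Bounds for the coupling}

The next two lemmas assume the hypotheses of Theorem~\ref{thm:main}. They quantify what the
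shift gains and what it costs.

\begin{lemma}\label{lem:contr}
On the event $\{\eta=\xi+\gamma z^\ell\}$ we have
$\an{X'-Y'}\le(1-T^2/6)\an z-Tm/2$.
\end{lemma}

\begin{proof}
Let $w_t=q_t(x,\xi)-q_t(y,\eta)$, so that $w_0=z$ and $\dot w_0=-\gamma z^\ell$. By
Lemma~\ref{lem:apriori} and \eqref{eq:par}, $S\le(2\gamma T+LT^2)|z|\le|z|/19$. Conditions
\eqref{B1} and \eqref{B2} give, respectively,
\[
 |\ddot w_t^\ell|_*\le\smax L|w_t|=\tfrac14\alpha|w_t|,\qquad
 |\ddot w_t^h+z^h|\le\tfrac13|w_t|+S .
\]
As $|w_t|\le|z|+S$, it follows that
$\an{\ddot w_t+z^h}\le\alpha\,(7|z|+19S)/12\le\frac23\alpha|z|$. Now \eqref{eq:taylor} can be
written as
\[
 w_T=(1-\gamma T)z^\ell+(1-T^2/2)z^h+\int_0^T(T-t)(\ddot w_t+z^h)\,dt ,
\]
and $\alpha T|z^\ell|\le\gamma|z^\ell|_*$ by \eqref{eq:norms} and \eqref{eq:par}. Therefore
\begin{align*}
 \an{w_T}&\le(1-\gamma T)|z^\ell|_*+(1-T^2/2)\,\alpha|z^h|
   +\tfrac13\alpha T^2\big(|z^\ell|+|z^h|\big)\\
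 &\le(1-2\gamma T/3)|z^\ell|_*+(1-T^2/6)\,\alpha|z^h| .
\end{align*}
The claim follows because $2\gamma T/3\ge T^2/6+\gamma T/2$ and $m=\gamma|z^\ell|_*$.
\end{proof}

\begin{lemma}\label{lem:prob}
If $\an z<R$, then $\P[\eta=\xi+\gamma z^\ell]\ge e^{-m/2}$.
\end{lemma}

\begin{proof}
Here $m\le\gamma R=1/4$, and the case $m=0$ is trivial. For $m>0$, the first alternative in
\eqref{eq:eta} has probability
\[
 \int\min\big(\varphi(t),\varphi(t+m)\big)\,dt=\P\Big[|Z|\ge\frac m2\Big]
 \ \ge\ 1-\frac m{\sqrt{2\pi}}\ \ge\ 1-\frac m2+\frac{m^2}8\ \ge\ e^{-m/2}.\qedhere
\]
\end{proof}

\section{Proof of the Foster--Lyapunov condition}\label{sec:lyap}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Write $q_t=q_t(x,\xi)$ and $S=\max_{t\le T}|q_t-x|$. By \eqref{B3} and \eqref{B1},
$\langle x,b(q_t)\rangle\le A-K|x|^2+L|x|S$. We insert \eqref{eq:taylor} into the middle
term of $|q_T|^2=|x|^2+2\langle x,q_T-x\rangle+|q_T-x|^2$ and obtain
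\[
 |q_T|^2\ \le\ (1-KT^2)|x|^2+AT^2+2T\langle x,\xi\rangle+S\big(LT^2|x|+S\big).
\]
Since $K\le L$, we have $LT^2\le1/48$. By Lemma~\ref{lem:apriori}, the last term is then at
most
\[
 \big(2T|\xi|+2LT^2|x|\big)^2\ \le\ 8T^2|\xi|^2+8L^2T^4|x|^2\ \le\
 8T^2|\xi|^2+\tfrac16KT^2|x|^2 .
\]
Take expectations and use $\E\langle x,\xi\rangle=0$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x=y$, then $X'=Y'$ and there is nothing to prove. Otherwise put $r=\an{x-y}>0$,
$V=|x|^2+|y|^2$ and $G=1+\epsilon V$. Let $r'$ and $G'$ be the corresponding quantities for
$(X',Y')$. We show that
\begin{align}
 \E[f(r')]/f(r)&\ \le\ 1-26\,\epsilon BT^2\,\mathbf 1_{\{r<R\}},\label{eq:F}\\
 \E[G']/G&\ \le\ 1+26\,\epsilon BT^2\,\mathbf 1_{\{r<R\}}-2c.\label{eq:G}
\end{align}
These bounds prove the theorem, because by the inequality of arithmetic and geometric means,
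\[
 \frac{\E[\rho_\epsilon(X',Y')]}{\rho_\epsilon(x,y)}
 =\E\sqrt{\frac{f(r')}{f(r)}\cdot\frac{G'}G}
 \ \le\ \frac12\,\E\Big[\frac{f(r')}{f(r)}+\frac{G'}G\Big]\ \le\ 1-c\ \le\ e^{-c}.
\]

\emph{(i) Proof of \eqref{eq:F}.} If $r\ge R$, then $f(r)$ is the maximum of $f$, and
\eqref{eq:F} is clear. Let $r<R$ and $u=r/T$. Restricting the expectation to
$\{\eta=\xi+\gamma z^\ell\}$ and using Lemmas~\ref{lem:contr} and~\ref{lem:prob}, we get
\[
 \E\big[e^{-r'/T}\big]\ \ge\ e^{-m/2}\,e^{-(1-T^2/6)u+m/2}\ \ge\ e^{-u}\,(1+T^2u/6).
\]
Since $f(r')\le T(1-e^{-r'/T})$ and $f(r)=T(1-e^{-u})$, this gives
\[
 \frac{\E[f(r')]}{f(r)}\ \le\ 1-\frac{T^2}6\,\frac u{e^u-1}.
\]
The function $u/(e^u-1)$ is decreasing, so for $u<R/T$ it is at least
$(R/T)e^{-R/T}\ge160\,\epsilon B$. As $160/6>26$, we obtain \eqref{eq:F}.

\emph{(ii) Proof of \eqref{eq:G}.} Lemma~\ref{lem:lyap}, applied to both copies, gives
$\E[G']-G\le\epsilon T^2(16B-\frac56KV)$. The definition of $c$ gives
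$2cG=2c+2c\epsilon V\le\epsilon T^2(10B+\frac18KV)$. We add these bounds and use
$\frac56-\frac18>\frac{26}{40}$:
\[
 \E[G']-(1-2c)G\ \le\ 26\,\epsilon T^2\,(B-KV/40).
\]
For $r<R$ this proves \eqref{eq:G}, since $G\ge1$. For $r\ge R$ the right side is
nonpositive. Indeed, $\smax\le\alpha$ gives $r\le\sqrt2\,\alpha|x-y|\le2\alpha\sqrt V$, and
so $V\ge40B/K$ by \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The coupling depends measurably on $(x,y)$. Start from any coupling of $\nu$ and $\nu'$ and
apply \eqref{eq:main} $k$ times to get the first bound. The second follows from the first
with $\epsilon=\epsilon_*$, because
$\rho_{\epsilon_0}\le\rho_{\epsilon_*}\le\sqrt{R/T}\,\rho_{\epsilon_0}$.
\end{proof}

\end{document}
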